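\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}

\title{Valuations of exponential sums by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Blache determined the least normalized $p$-adic valuation of the exponential sum of a one variable polynomial of given degree over a finite field of characteristic $p$. We give a short proof of this theorem from first principles. The lower bounds come from following the number of base $p$ digits of an integer along a closed path of additions and divisions, and explicit polynomials show that they are attained in each degree.

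The same count, combined with Dwork's trace formula, reproves Blache's theorem on the genera in which no Artin-Schreier curve is supersingular.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime, $k$ is the field with $q=p^m$ elements, and $\psi$ is a non trivial additive character of $k$. To a polynomial $f\in k[x]$ we attach the sum
$$S(f):=\sum_{x\in k}\psi(f(x))\in\Z_p[\zeta],$$
where $\zeta$ is a primitive $p$-th root of unity. Write $v_q$ for the $p$-adic valuation with $v_q(q)=1$. The question is how small $v_q(S(f))$ can be when $f$ has degree $d$.

One always has $v_q(S(f))\geq 1/d$ by Adolphson and Sperber \cite{as}, and Scholten and Zhu \cite{sz2} found the optimal bound for $p>2d$. For large degrees, Moreno and Moreno \cite{mm} replaced $d$ by the largest base $p$ digit sum of an exponent of $f$. Their bound is optimal for $p^n-1\leq d<2p^n-1$ (see \cite{dens}), but not in general. The answer is the main theorem of Blache's paper \cite{bl}.

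\begin{maintheorem}[Blache]
\label{bounds}
Every $f\in k[x]$ of degree $d\geq\frac{p-1}{2}$ satisfies
$$v_q(S(f))\geq
\begin{cases}
\frac{1}{n(p-1)} & \text{if } p^n-1\leq d\leq p^{n+1}-p-1,\ n\geq1,\\[3pt]
\frac{2}{(2n+1)(p-1)} & \text{if } p^{n+1}-p+1\leq d\leq p^{n+1}-2,\ n\geq 1,\\[3pt]
\frac{2}{p-1} & \text{if } \frac{p-1}{2}\leq d\leq p-2,\ p\geq5.
\end{cases}$$
For each $d$ in these ranges, equality holds for some finite field $k$ of characteristic $p$ and some $f\in k[x]$ of degree exactly $d$.
\end{maintheorem}

These sums govern the Newton polygons of the Artin-Schreier curves $y^p-y=f(x)$. A curve is called supersingular when all its slopes are $1/2$. The second theorem of \cite{bl} is the following analogue of a result of Scholten and Zhu \cite{sz} in characteristic $2$.

\begin{maintheorem}[Blache]
\label{supsing}
Let $d=i(p^n-1)$ with $1\leq i\leq p-1$, $n\geq1$ and $n(p-1)>2$. An Artin-Schreier curve of genus $(p-1)(d-1)/2$ in characteristic $p$ is never supersingular.
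\end{maintheorem}

The purpose of this note is to give short proofs of both theorems. The only earlier proof of Theorem \ref{bounds} that we know is the one in \cite{bl}. It starts from a theorem of Moreno, Shum, Castro and Kumar \cite{msck}, which reduces the problem to finding the least weight of a solution of a congruence modulo $q-1$. It then passes to irreducible solutions \cite{dens}, bounds their weights by a series of extremal lemmas, and examines the remaining possibilities case by case. Theorem \ref{supsing} is deduced there from the list of all minimal irreducible solutions and a congruence for the $L$-function. McGuire and Y{\i}lmaz \cite{my} reproved and extended Theorem \ref{supsing} by the crystalline method of Scholten and Zhu, and its case $i=1$ also follows from work of Moore and Zhu \cite{mz}.

Our method is as follows. A solution of weight $w$ leads from a positive integer back to itself by $w$ additions of numbers at most $d$, and $m$ exact divisions by $p$. A division removes one base $p$ digit. If $d\leq p^{n+1}-p$, an addition creates at most $n$ digits. Hence $m\leq nw$, which is the first bound. The other two follow in the same way if a leading digit $1$ is counted as half a digit. No solution has to be classified. A binomial expansion converts these inequalities into valuations, so that the proof of Theorem \ref{bounds} uses no result from \cite{bl,dens,msck}, and neither Stickelberger's theorem nor Dwork's theory. (The classification in \cite{bl} also yields first vertices and Hasse polynomials, which we do not consider.)

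Several ingredients are borrowed. The integers reached after the divisions form Blache's \emph{support} of the solution \cite{dens,bl}, and the extremal identity \eqref{pair} is taken from \cite{bl}. The inequality in Proposition \ref{expansion} is due to \cite{msck}; we prove it by expanding the $T$-adic exponential sum of Liu and Wan \cite{lw}. An elementary approach over prime fields is in \cite{crrm}. Bounding the cost of cycles by a potential function is a standard device, and graphs of carries have been treated by computer for particular exponents, for instance in \cite{kl} and, with a tabulated potential, in \cite{ch}. What we add is the choice of the potentials in Definition \ref{height}, which work for all $p$ and $n$ at once.

Section \ref{sec1} contains the digit count. We prove Theorem \ref{bounds} in Section \ref{sec2}, and Theorem \ref{supsing} in Section \ref{sec3}.

\section{Bounds for the weight}
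\label{sec1}

In this section we fix positive integers $d$ and $m$, and bound from below the number of terms $ap^e$ needed to write a positive multiple of $p^m-1$.

\subsection{Solutions as closed paths}

\begin{definition}
A \emph{solution} of \emph{weight} $w\geq1$ is an unordered list of pairs of integers $(a_t,e_t)$, $1\leq t\leq w$, repetitions allowed, with $1\leq a_t\leq d$ and $0\leq e_t<m$, such that
\begin{equation}
\label{sol}
a_1p^{e_1}+\cdots+a_wp^{e_w}=z(p^m-1)
\end{equation}
for some integer $z$, necessarily positive. We write $W=W(d,m)$ for the least weight of a solution.
\end{definition}

Taking each pair $(1,e)$ exactly $p-1$ times gives a solution, so that
\begin{equation}
\label{triv}
W\leq m(p-1).
\end{equation}

\begin{lemma}
\label{path}
Given a solution \eqref{sol}, start from $z$ and, for $e=0,\ldots,m-1$ in turn, add one by one the $a_t$ with $e_t=e$, then divide by $p$. This path of $w$ additions and $m$ divisions stays in the positive integers and ends at $z$.
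\end{lemma}

\begin{proof}
By \eqref{sol}, the number reached just after the $e$-th division is
$$p^{-e}\Big(z+\sum_{e_t<e}a_tp^{e_t}\Big)=p^{m-e}z-\sum_{e_t\geq e}a_tp^{e_t-e}.$$
The left side is positive. The right side is an integer, equal to $z$ when $e=m$.
\end{proof}

\subsection{Counting digits}

\begin{definition}
\label{height}
For integers $1\leq c\leq p$ and $y\geq1$, let $h_c(y)$ be the least integer $j\geq0$ such that $y<cp^j$.
\end{definition}

For instance, $h_p(y)+1$ is the number of base $p$ digits of $y$.

\begin{lemma}
\label{step}
Let $y,a\geq1$, $n\geq0$ and $1\leq b,c\leq p$ be integers. Then
\begin{itemize}
\item[(i)] $h_c(py)=h_c(y)+1$;
\item[(ii)] if $a\leq cp^n-b$, then $h_c(y+a)\leq h_b(y)+n$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h_c(py)\geq1$ because $py\geq c$, and $py<cp^{j+1}$ is equivalent to $y<cp^j$. This gives (i). For (ii), put $j=h_b(y)$; then $y+a<(b+a)p^j\leq cp^{j+n}$.
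\end{proof}

\begin{proposition}
\label{weight}
The least weight satisfies the following bounds.
\begin{itemize}
\item[(i)] If $n\geq1$ and $d\leq p^{n+1}-p$, then $W\geq m/n$.
\item[(ii)] If $n\geq0$ and $d\leq p^{n+1}-2$, then $W\geq 2m/(2n+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Follow the closed path of a solution of weight $W$.

(i) By Lemma \ref{step} with $b=c=p$, each division lowers $h_p$ by $1$ and each addition raises it by at most $n$. As the path is closed, $m\leq nW$.

(ii) Any $a\leq d$ satisfies both $a\leq p\cdot p^n-2$ and $a\leq 2p^{n+1}-p$, so Lemma \ref{step} gives
$$h_p(y+a)\leq h_2(y)+n,\qquad h_2(y+a)\leq h_p(y)+n+1.$$
Thus each addition raises $h_2+h_p$ by at most $2n+1$, while each division lowers it by $2$. Hence $2m\leq(2n+1)W$.
\end{proof}

\section{The valuations, and extremal polynomials}
\label{sec2}

In this section we prove Theorem \ref{bounds}. Let $\Tr$ be the trace from $k$ to $\F_p$. We have $\psi(x)=\zeta^{\Tr(\gamma x)}$ for some $\gamma\in k^\times$, and by rescaling $f$ we may take $\gamma=1$. The constant term of $f$ only multiplies $S(f)$ by a root of unity, so we write $f=\sum_{a=1}^d c_ax^a$. The element $\lambda:=\zeta-1$ is a uniformizer of $\Z_p[\zeta]$, with
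$$v_q(\lambda)=\frac1{m(p-1)}.$$

\subsection{The lower bounds}

Let $\Z_q$ be the unramified extension of $\Z_p$ with residue field $k$, and $\omega:k\to\Z_q$ the Teichm\"uller lift. For $x\in k$, set
$$T(x):=\sum_{a=1}^d\sum_{e=0}^{m-1}\omega(c_a)^{p^e}\omega(x)^{ap^e}.$$
This is the trace from $\Z_q$ to $\Z_p$ of $\sum_a\omega(c_ax^a)$. So $T(x)$ lies in $\Z_p$ and reduces to $\Tr f(x)$ modulo $p$.

\begin{proposition}
\label{expansion}
The number $M:=\frac1{W!}\sum_{x\in k}T(x)^W$ lies in $\Z_p$, and
$$S(f)\equiv q+M\lambda^W \pmod{\lambda^{W+1}}.$$
In particular, $v_q(S(f))\geq\frac{W}{m(p-1)}$.
\end{proposition}

\begin{proof}
For $t\in\Z_p$ we have $\binom tw\in\Z_p$ and $\zeta^t=\sum_{w\geq0}\binom tw\lambda^w$, by continuity from the case of positive integers $t$. Therefore
$$S(f)=q+\sum_{w\geq1}M_w\lambda^w,\qquad M_w:=\sum_{x\in k}\binom{T(x)}{w}\in\Z_p.$$
For $w\geq1$, the function $T(x)^w$ is a linear combination of powers $\omega(x)^N$, where $N$ is a sum of $w$ terms $ap^e$ with $1\leq a\leq d$ and $0\leq e<m$. If $w<W$, no such $N$ is divisible by $q-1$, so $\sum_x\omega(x)^N=0$. Hence $\sum_xT(x)^w=0$ in $\Z_p$ for $1\leq w<W$.

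Now for $w\geq 1$, the polynomial $\binom tw$ has leading term $t^w/w!$ and no constant term. It follows that $M_w=0$ for $1\leq w<W$, and that $M_W=M$. This is the congruence. The inequality follows since $\lambda^W$ divides $q$, by \eqref{triv}.
\end{proof}

The three inequalities of Theorem \ref{bounds} now follow from Proposition \ref{weight}: the first from (i), the second from (ii), and the third from (ii) with $n=0$. It remains to show that they are attained.

\subsection{Equality in the first range}

Take $m=n$, so that $d\geq q-1$, and choose $b\in k$ with $\Tr b=1$. Put $f=bx^{q-1}$ if $d=q-1$, and $f=bx^{q-1}+x^{d-q}(x^q-x)$ otherwise. Then $f$ has degree $d$, vanishes at $0$, and equals $b$ on $k^\times$. So
$$S(f)=1+(q-1)\zeta=q\zeta-\lambda,$$
whose valuation is $v_q(\lambda)=\frac1{n(p-1)}$.

\subsection{Equality in the other two ranges}

We treat both together, taking $n=0$ for the third range. Write $d=p^{n+1}-j$, so that $2\leq j\leq p-1$. Take $m=2n+1$ and $d':=jp^n-1$. Then
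\begin{equation}
\label{pair}
dp^n+d'=q-1.
\end{equation}
We have $1\leq d'\leq d$: indeed $d'<p^{n+1}-p^n<d$ if $n\geq1$, and $d'=p-1-d\leq d$ if $n=0$. Thus \eqref{pair} is a solution, and $W=2$ by Proposition \ref{weight} (ii). Moreover $\lambda^3$ divides $q$, since $m\geq3$ or $p\geq5$. By Proposition \ref{expansion}, a polynomial $f$ of degree $d$ without constant term has $v_q(S(f))=\frac{2}{(2n+1)(p-1)}$ as soon as
$$Q(f):=\sum_{x\in k}(\Tr f(x))^2\neq0\quad\text{in }\F_p.$$

Written with $m$ digits in base $p$, the integer $d$ consists of a block of $n$ zeros and a block of $n+1$ non zero digits. Multiplication by $p$ modulo $q-1$ rotates the digits, so the residues of $dp^e$, $0\leq e<m$, are distinct. By \eqref{pair}, $q-1$ divides $dp^e+d'$ only for $e=n$, whence
$$\sum_{x\in k}\Tr(x^d)\,x^{d'}=\sum_{e=0}^{m-1}\sum_{x\in k}x^{dp^e+d'}=-1.$$
Choose again $b\in k$ with $\Tr b=1$. Multiplying by $b$ and taking the trace, we obtain
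$$Q(x^d+bx^{d'})-Q(x^d-bx^{d'})=4\sum_{x\in k}\Tr(x^d)\Tr(bx^{d'})=-4\neq0.$$
So one of the two polynomials $f=x^d\pm bx^{d'}$ has $Q(f)\neq0$. This $f$ is not zero, and therefore has degree $d$ even when $d'=d$. The proof of Theorem \ref{bounds} is complete. \qed

\begin{remark}
In a solution of least weight no pair $(a,e)$ occurs $p$ times, since $p$ copies could be replaced by the single pair $(a,e+1\bmod m)$. The multiplicities are thus base $p$ digits, and $\min_m W(d,m)/(m(p-1))$ is the $p$-density $\delta(p,d)$ of \cite{bl}. As $W(d,n)=1$ in the first range and $W(d,2n+1)=2$ in the other two, Proposition \ref{weight} also shows that $\delta(p,d)$ equals the bound in Theorem \ref{bounds}.
\end{remark}

\section{Application to Artin-Schreier curves}
\label{sec3}

In this section $d=i(p^n-1)$, with $1\leq i\leq p-1$ and $n\geq1$, and we set $\delta:=\frac1{n(p-1)}$. As in \cite{sz,my}, we detect the first slope on a single coefficient of a power series, by looking at the shortest ways to write its index. Here the digit count supplies the combinatorial input.

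\subsection{A unique shortest solution}

\begin{lemma}
\label{unique}
Suppose that $n$ divides $m$. Among the solutions \eqref{sol} with $z=i$, the solution
$$d+dp^n+\cdots+dp^{m-n}=i(p^m-1)$$
has weight $m/n$, and all the others have larger weight.
\end{lemma}

\begin{proof}
Follow the path of a solution with $z=i$ and weight at most $m/n$. By Lemma \ref{step} with $b=c=i$, each of the $m$ divisions lowers $h_i$ by $1$ and each addition raises it by at most $n$. So every addition raises $h_i$ by exactly $n$.

If $a$ is added at a point $ip^j$ of the path, where $h_i=j+1$, we must then have $ip^j+a\geq ip^{j+n}$. This reads $a\geq dp^j$, and forces $j=0$ and $a=d$. On the other hand no division is possible at $i$. The path is therefore determined: it adds $d$ to reach $ip^n$, divides $n$ times to return to $i$, and repeats.
\end{proof}

\subsection{Dwork's operator}

Let $f=\sum_{a=1}^dc_ax^a\in k[x]$ with $c_d\neq0$. Let $S_r(f)$ be its sum over the extension $k_r$ of degree $r$ of $k$, for the character $\psi\circ\Tr_{k_r/k}$. The function $L(f,s):=\exp\big(\sum_{r\geq1}S_r(f)s^r/r\big)$ is a polynomial of degree $d-1$, and is a factor of the numerator of the zeta function of the curve $y^p-y=f(x)$.

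Let $E(t)\in1+t+t^2\Z_p[[t]]$ be the Artin-Hasse exponential, and $\pi$ the uniformizer of $\Z_p[\zeta]$ with $E(\pi)=\zeta$. Put
$$G_r(X):=\prod_{a=1}^d\prod_{e=0}^{mr-1}E\big(\pi\,\omega(c_a)^{p^e}X^{ap^e}\big),\qquad U\Big(\sum_j b_jX^j\Big):=\sum_j b_{qj}X^j.$$
Dwork's operator is $\alpha(g):=U(G_1g)$, and its iterates are $\alpha^r(g)=U^r(G_rg)$. We use two classical facts.
\begin{itemize}
\item[(a)] \emph{The trace formula} \cite{dw,se,bo}. The operator $\alpha$ is completely continuous on the Banach space of power series over $\C_p$ converging on a closed disc of radius slightly larger than $1$, and $(q^r-1)\operatorname{tr}(\alpha^r)=S_r(f)-1$ for all $r\geq1$.
\item[(b)] \emph{The Fredholm resolvent} \cite[Proposition 10]{se}. For a completely continuous operator $u$ on a $p$-adic Banach space with an orthonormal basis, the series $\det(1-su)$ and the operator valued series $\det(1-su)\sum_{r\geq0}u^rs^r$ are entire in $s$.
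\end{itemize}
The subspace $B$ of series without constant term is stable under $\alpha$, and $\alpha$ is the identity on the one dimensional quotient. So (a) reads $S_r(f)=q^r+(q^r-1)\operatorname{tr}(\alpha^r|B)$. For $D(s):=\det(1-s\alpha|B)$, this says that $D(s)=(1-qs)L(f,s)D(qs)$, that is,
\begin{equation}
\label{prod}
D(s)=\prod_{j\geq0}(1-q^{j+1}s)\,L(f,q^js).
\end{equation}

\begin{proposition}
\label{slope}
The polynomial $L(f,s)$ has a reciprocal root $\beta$ with $v_q(\beta)\leq\delta$.
\end{proposition}

\begin{proof}
Let $r$ be a positive multiple of $n$, and let $A_r$ be the coefficient of $X^i$ in $\alpha^r(X^i)$. It is the coefficient of $X^{i(q^r-1)}$ in $G_r$. Expanding the product expresses $A_r$ as a sum over the solutions \eqref{sol} with $z=i$ and with $mr$ in place of $m$, in which a solution of weight $w$ contributes a multiple of $\pi^w$. Since $c_d\neq0$, the solution displayed in Lemma \ref{unique} contributes $\pi^{mr/n}$ times a unit, and by that lemma all the other terms are divisible by a higher power of $\pi$. Hence $v_q(A_r)=r\delta$.

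Suppose that all reciprocal roots of $L(f,s)$ have valuation greater than $\delta$, and pick $s_0\in\C_p$ with $v_q(s_0)=-\delta$. As $\delta<1$, formula \eqref{prod} shows that the power series $1/D(s)$ converges at $s_0$. By (b), so does $\sum_r(\alpha|B)^rs^r$. Then $A_rs_0^r$ tends to $0$, whereas we have just seen that it is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{supsing}}

Suppose that $C$ is a supersingular Artin-Schreier curve of genus $(p-1)(d-1)/2$. Its $p$-rank is then $0$. By the Deuring-Shafarevich formula \cite[Corollary 1.8]{crew}, a cyclic cover of degree $p$ of the projective line with $\nu$ branch points has $p$-rank $(p-1)(\nu-1)$, so $\nu=1$. After extending the base field, $C$ has an equation $y^p-y=f(x)$, where $f$ is a polynomial of degree prime to $p$ with $f(0)=0$. The genus is $(p-1)(\deg f-1)/2$, so $\deg f=d$.

We may assume that the base field is finite. Otherwise, specialize the coefficients of $f$ to a finite field, keeping the leading one non zero; the curve stays supersingular because Newton polygons can only rise under specialization \cite[Theorem 2.3.1]{ka}. Now Proposition \ref{slope} shows that $C$ has a slope at most $\frac1{n(p-1)}<\frac12$, a contradiction. \qed

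\end{document}
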